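# Learning to reflect at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Strauch and Trottner showed that the ergodic two-sided reflection problem for a scalar diffusion with unknown drift can be learned with cumulative regret $O(T^{2/3}\sqrt{\log T})$. We show that the minimax regret is of order $\sqrt T$, with no logarithmic factor. The upper bound needs neither ergodicity nor continuity of the drift. The same strategy adapts to the growth of the cost around its minimiser, and has regret $O(T^{1/3})$ under quadratic growth. For $\beta$-Hölder drifts with $\beta\ge1$ and quadratic growth, the minimax rate is $T^{1/(2\beta+1)}$. The lower bounds hold against all singular controls. We also prove that no strategy is rate-optimal for both $\beta=1$ and some $\beta>1$.

## 1. Problem and results

### Setting

The known data are constants $B>1$ and $q_u,q_d>0$, a continuous cost $c\ge0$, and a Lipschitz function $\sigma>0$ that is bounded and bounded away from zero. The state follows
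$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+dU_t-dD_t,\qquad X_{0-}=0,$$
where the drift $b$ is unknown and the controls $U,D$ are nondecreasing.

To express that a strategy does not know $b$, we use the usual weak formulation. A *strategy* $\pi$ is a filtered probability space carrying a Brownian motion $W^\circ$ and adapted càdlàg processes $X,U,D$ that solve the equation with zero drift, with $U_{0-}=D_{0-}=0$. For bounded Borel $b$, the measure $P_b$ has density $\mathcal E(\int(b/\sigma)(X)\,dW^\circ)_T$ on $\mathcal F_T$. Jumps and randomisation are allowed.

Put $\ell(x)=\exp\int_0^x2b/\sigma^2$ and $m=2\ell/\sigma^2$. Reflection at the barriers $z=(\xi,\theta)$ has long-run average cost $C_b(z)=\Gamma[\ell](z)$, where
$$\Gamma[f](\xi,\theta)=\frac{\int_\xi^\theta 2cf\sigma^{-2}+q_uf(\xi)+q_df(\theta)}{\int_\xi^\theta2f\sigma^{-2}}.$$
As in [6], let $\mathcal K=[-B,-1/B]\times[1/B,B]$ and $C_b^*=\min_{\mathcal K}C_b$. The regret is
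$$R_T(\pi,b)=E_b\Big[\int_0^Tc(X_t)\,dt+q_uU_T+q_dD_T\Big]-TC_b^*.$$

### Previous results

The main theorem of Christensen, Strauch and Trottner [6, Theorem 2.7 of the 2021 preprint] gives $R_T=O(T^{2/3}\sqrt{\log T})$ for each drift in a class of Lipschitz, exponentially ergodic drifts. Their strategy alternates exploration and exploitation, following Christensen and Strauch [5]. To my knowledge, this is the best previous bound for the nonparametric problem, and no lower bound was known for it.

Later work treats related problems.

- Christensen, Holk Thomsen and Trottner [4] extend the alternating scheme to higher dimensions.
- Christensen, Dexheimer and Strauch [3] introduce margin conditions for a stopping and impulse control problem. They find minimax rates for the simple regret and lower bounds for the cumulative regret. Their cumulative upper bounds use the alternating scheme.
- Pang, Yao and Yin [9] obtain regret $O(\log T)$ for one-sided reflection in a parametric model with constant coefficients.

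### New results

Let $\|\cdot\|_\beta$ be the Hölder norm on $[-B,B]$. For $\beta=0$ it is the supremum norm. For an integer $\beta\ge1$ it requires the derivative of order $\beta-1$ to be Lipschitz.

For $\beta\ge0$ and $2\le p<\infty$, let $\mathcal H_{\beta,p}(M,\kappa)$ be the set of bounded Borel drifts with $\|b/\sigma^2\|_\beta\le M$ such that, for some $z^*\in\mathcal K$ minimising $C_b$,
$$C_b(z)-C_b^*\ge\kappa|z-z^*|^p\qquad(z\in\mathcal K).\tag{1}$$
For $p=\infty$, condition (1) is omitted. Set $\alpha=1/2$ if $p=\infty$, and otherwise
$$s=\max(\beta,p-1),\qquad \alpha=\frac{sp}{(2s+1)(p-1)}<1.$$

Throughout, $K$ and $k$ denote positive constants that may change from line to line. They never depend on $T$.

**Theorem 1 (upper bounds).** For every $\beta\ge0$ and $M>0$ there is a strategy $\pi_{\beta,M}$, keeping $X$ in $[-B,B]$, such that for all $p\in[2,\infty]$, $\kappa>0$ and $T\ge1$,
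$$\sup_{b\in\mathcal H_{\beta,p}(M,\kappa)}R_T(\pi_{\beta,M},b)\le KT^{1-\alpha}.$$
The strategy does not depend on $T$, $p$ or $\kappa$.

Only the values of $b$ on $[-B,B]$ matter here. The case $\beta=0$, $p=\infty$ therefore gives $R_T\le K\sqrt T$ uniformly over the whole class considered in [6].

**Theorem 2 (lower bounds).** Assume that $c,\sigma\in C^\infty$ and that $c(x)\to\infty$ as $|x|\to\infty$.

**(a)** Suppose that $\beta\le p-1$ (which includes $p=\infty$), or that $p$ is an even integer. If $M$ is large enough and $\kappa$ small enough, then for all large $T$,
$$\inf_\pi\sup_{b\in\mathcal H_{\beta,p}(M,\kappa)}R_T(\pi,b)\ge kT^{1-\alpha}.$$

**(b)** For every strategy $\pi$ and every positive function $r(T)=o(\sqrt T)$, there is a single $C^\infty$ drift $b$ with $\limsup_{T\to\infty}R_T(\pi,b)/r(T)=\infty$.

The drifts used in this proof are Lipschitz and equal $-\operatorname{sgn}x$ for large $|x|$, so they satisfy the ergodicity assumptions of [6]. Part (b) shows that $\sqrt T$ cannot be improved even for statements about a fixed drift, which is the form used in [6].

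Together, the two theorems give these minimax rates.

| Drift | Growth condition (1) | Minimax regret |
|---|---|---|
| bounded, or of any smoothness | none | $T^{1/2}$ |
| bounded, or Lipschitz | order $p\ge2$ | $T^{(p-1)/(2p-1)}$ |
| $\beta$-Hölder, $\beta\ge1$ | quadratic | $T^{1/(2\beta+1)}$ |

The single strategy $\pi_{0,M}$ attains the first two rows. The last row uses knowledge of $\beta$, and the next theorem shows that this cannot be avoided. We call a drift *regular* if its optimal barriers satisfy the verification inequalities with quadratic growth. Section 4 gives the precise definition.

**Theorem 3 (no adaptation to smoothness).** Let $b$ be regular. There are $M,\kappa,k>0$ such that for every strategy $\pi$, every $T$, and every $r$ with $1\le r\le kT^{1/3}$,
$$R_T(\pi,b)\le r\quad\Longrightarrow\quad\sup_{b_1\in\mathcal H_{1,2}(M,\kappa)}R_T(\pi,b_1)\ge kT/r^2.$$

Thus a strategy that is rate-optimal on this Lipschitz class has regret at least of order $T^{1/3}$ at $b$, however smooth $b$ is. Also, logarithmic regret at one regular drift forces worst-case regret at least of order $T/\log^2T$.

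No lower bound is claimed when $\beta>p-1$ and $p$ is not an even integer. The separate Lévy problem of [6] is not treated.

### Method and credit

The excess cost splits into two nonnegative terms, one for each barrier. Hence the smallest interval containing all nearly optimal intervals is itself nearly optimal. Reflecting at its ends gives information about all of them, so no exploration periods are needed. The Ray–Knight theorem makes the estimation error a martingale in the space variable, which gives sharp local bounds.

Several ingredients are borrowed. Playing the most informative surviving action comes from bandits with one-sided feedback [2, 11]. Localising by the diameter of the surviving set follows Koltchinskii [7]. Horizon-dependent confidence levels follow Audibert and Bubeck [1]. Condition (1) is a margin condition as in [3]. Theorem 3 is analogous to the result of Locatelli and Carpentier [8] for continuum-armed bandits.

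## 2. Two identities

Write
$$\mathcal A_b\phi=\tfrac12\sigma^2\phi'+b\phi=(\ell\phi)'/m.$$
For a locally Lipschitz function $v$ and a number $\lambda$, put $G=\mathcal A_bv+c-\lambda$. Integrating $mG$ gives
$$\big(C_b(\xi,\theta)-\lambda\big)\int_\xi^\theta m=\int_\xi^\theta mG+\ell(\xi)\big(q_u+v(\xi)\big)+\ell(\theta)\big(q_d-v(\theta)\big).\tag{2}$$

Let the measures $\mu_T^U,\mu_T^D$ record where the controls act. With $U^c,D^c$ the continuous parts, they are defined by
$$\int f\,d\mu^U_T=\int_0^Tf(X)\,dU^c+\sum_{t\le T}\int_{X_{t-}}^{X_{t-}+\Delta U_t}f,$$
$$\int f\,d\mu^D_T=\int_0^Tf(X)\,dD^c+\sum_{t\le T}\int_{X_t}^{X_{t-}+\Delta U_t}f.$$
Their total masses are $U_T$ and $D_T$. For $\phi\in C_c^1(\mathbb R)$, Itô's formula reads
$$\int_0^{X_T}\phi=\int_0^T\mathcal A_b\phi(X_t)\,dt+\int\phi\,d\mu_T^U-\int\phi\,d\mu_T^D+\int_0^T(\sigma\phi)(X_t)\,dW_t.\tag{3}$$
If $X$ is continuous, (3) also holds for Lipschitz $\phi$, by the Itô–Tanaka and occupation formulas.

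Define the *loss*
$$\Lambda_T=\int_0^TG(X_t)\,dt+\int(q_u+v)\,d\mu_T^U+\int(q_d-v)\,d\mu_T^D.$$
In all our applications $\lambda=C_b^*$, the function $v$ has compact support, and the three terms of $\Lambda_T$ are nonnegative. Then (3) with $\phi=v$ gives
$$E_b\Lambda_T-\|v\|_{L^1}\le R_T(\pi,b)\le E_b\Lambda_T+\|v\|_{L^1}.\tag{4}$$

## 3. Proof of Theorem 1

Assume $\|b/\sigma^2\|_\beta\le M$. Then $\ell\ge\underline\ell:=e^{-2MB}$ on $[-B,B]$ and $\|\ell\|_{\beta+1}\le K$. Moreover, $C_b$ is bounded and Lipschitz on $\mathcal K$, uniformly in $b$. Until Section 3.4, constants depend only on the known data, $\beta$ and $M$.

### 3.1 The cost of an epoch

Let $L$ be the semimartingale local time of $X$ at $0$. For a nonempty compact set $A\subset\mathcal K$, let $\xi_A$ be the smallest first coordinate and $\theta_A$ the largest second coordinate of points of $A$.

An *epoch of size $n$ on $A$* starts with $X=0$, reflects $X$ at $\xi_A$ and $\theta_A$, and ends when $L$ has increased by $n$. It therefore ends with $X=0$. Note that $(\xi_A,\theta_A)$ need not belong to $A$.

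Our strategy is a concatenation of epochs. It is not randomised, so we realise it on path space, where $P_b$ is defined on the infinite horizon. All statements about an epoch are conditional on the past at its start.

Fix a minimiser $z^*=(\xi^*,\theta^*)$ and let $\lambda=C_b^*$. On $[-B,B]$ define $v$ by
$$\ell(x)v(x)=q_d\ell(\theta^*)+\int_{\theta^*}^x(\lambda-c)m,$$
and extend it to a compactly supported Lipschitz function with $\|v\|_{L^1}\le K$. Then $G=0$ almost everywhere on $[-B,B]$.

**Lemma 4.** During an epoch of size $n$ on $A$, the loss $\Lambda$ is nondecreasing. Its expected increase is at most $Kn\max_A(C_b-C_b^*)$.

*Proof.* Put $\Delta_-=\ell(q_u+v)$ and $\Delta_+=\ell(q_d-v)$. By (2),
$$\Delta_-(\xi)+\Delta_+(\theta)=\big(C_b(\xi,\theta)-C_b^*\big)\int_\xi^\theta m.\tag{5}$$
We have $\Delta_+(\theta^*)=0$, so (5) at $z^*$ gives $\Delta_-(\xi^*)=0$. Evaluating (5) at $(\xi,\theta^*)$ and $(\xi^*,\theta)$ shows that both terms on its left are nonnegative on $\mathcal K$. Each of $\xi_A$ and $\theta_A$ is a coordinate of some point of $A$. Hence
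$$\Delta_-(\xi_A)+\Delta_+(\theta_A)\le K\max_A(C_b-C_b^*).$$

Let $S(x)=\int_0^x1/\ell$, and measure $U,D,L$ from the start of the epoch. Tanaka's formula gives
$$S(X_t)^+=\text{martingale}+\tfrac12L_t-D_t/\ell(\theta_A).$$
By optional stopping and monotone convergence, the expected downward push in the epoch is at most $n\ell(\theta_A)/2$. Likewise, the expected upward push is at most $n\ell(\xi_A)/2$. So the expected loss is at most $\frac n2(\Delta_-(\xi_A)+\Delta_+(\theta_A))$. ∎

### 3.2 The information in an epoch

Fix $Q\in C^1(\mathbb R)$ supported in $[0,1]$, with $\int Q=1$ and $\int t^iQ(t)\,dt=0$ for $1\le i\le\lceil\beta\rceil$. For an epoch of size $n$ on $A$ and a confidence parameter $u\ge1$, set
$$\varepsilon=u/n,\qquad g=\varepsilon^{1/(2\beta+1)},\qquad d=\operatorname{diam}A,\qquad\eta=d\sqrt{\frac{\varepsilon}{d+g}}.$$
For $x\in[\xi_A,\theta_A]$, with $\operatorname{sgn}0=1$, define
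$$\hat\ell(x)=\frac1{ng}\int_{\text{epoch}}Q\Big(\frac{\operatorname{sgn}(x)(x-X_t)}{g}\Big)\sigma^2(X_t)\,dt.$$
The kernel looks inwards, so it needs no data beyond the barriers. Put $\hat C=\Gamma[\hat\ell\vee(\underline\ell/2)]$, which is a continuous function on $A$. We write $\operatorname{osc}_Af=\sup_Af-\inf_Af$.

**Lemma 5.** The epoch is almost surely finite. There are $\varepsilon_0,K_0>0$ such that, if $\varepsilon\le\varepsilon_0$, then with probability at least $1-8e^{-u}$,
$$\operatorname{osc}_A(\hat C-C_b)\le K_0\eta.\tag{6}$$

*Proof.* We take $\varepsilon_0$ small. In particular, we require $g\le1/B$.

*Step 1: the occupation density.* After the time change by its quadratic variation, $S(X)$ is a Brownian motion reflected in $[S(\xi_A),S(\theta_A)]$. This process is recurrent, so the epoch is finite. It has the law of a free Brownian motion with the time spent outside the interval deleted, and the deletion does not change local times inside the interval.

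We use the Ray–Knight theorem [10, Theorem XI.2.3]. It concerns Brownian motion started at $0$ and stopped when its local time at $0$ reaches $n$. Its local times $\mathcal Z_a$ at levels $a\ge0$ form a squared Bessel process of dimension zero. That is, $\mathcal Z$ is a continuous nonnegative martingale with $\mathcal Z_0=n$ and $d\langle\mathcal Z\rangle_a=4\mathcal Z_a\,da$. The same holds for negative levels, by symmetry.

Changing variables back gives
$$\frac1n\int_{\text{epoch}}f(X_t)\sigma^2(X_t)\,dt=\int_{\xi_A}^{\theta_A}f(x)\ell(x)Z(x)\,dx.$$
Here $Z(0)=1$, and on each side of $0$ the process $Z$ is a continuous martingale in $|x|$ whose quadratic variation has density $4Z/(n\ell)$.

*Step 2: concentration.* All second coordinates of points of $A$ lie in
$$I_+=[\max(\theta_A-d,1/B),\theta_A].$$
The interval $I_+^g=[\min I_+-g,\theta_A]$ lies in $[0,\theta_A]$ and has length at most $d+g$.

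Stop $Z$ when it reaches $2$. The quadratic variation of the stopped martingale has density at most $K/n$. By the exponential martingale inequality, its oscillation on a given interval of length $l$ is at most $K\sqrt{l\varepsilon}$ with probability at least $1-2e^{-u}$.

Apply this to $[0,\theta_A]$, to $I_+^g$, and to the two corresponding intervals on the negative side. For small $\varepsilon_0$, the bounds on $[0,\theta_A]$ and $[\xi_A,0]$ show that no stopping occurs. Put $\zeta=\ell(Z-1)$. Since $\ell$ is Lipschitz, with probability at least $1-8e^{-u}$,
$$\sup|\zeta|\le K\sqrt\varepsilon,\qquad\operatorname{osc}_{I_\pm^g}\zeta\le K\sqrt{(d+g)\varepsilon}.\tag{7}$$
We work on this event.

*Step 3: the error of $\hat\ell$.* Let $e=\hat\ell-\ell$. For $x\ge0$ we have $e=e_1+e_2$, where
$$e_1(x)=\int Q(t)\ell(x-gt)\,dt-\ell(x),\qquad e_2(x)=\int Q(t)\zeta(x-gt)\,dt.$$
Taylor's formula gives $|e_1|\le Kg^{\beta+1}=K\sqrt{g\varepsilon}$, and $|e_1'|\le Kg^\beta=K\sqrt{\varepsilon/g}$ almost everywhere. Hence
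$$\operatorname{osc}_{I_+}e_1\le K\sqrt{g\varepsilon}\,\min(1,d/g)\le K\eta.$$
Since $\int Q'=0$,
$$e_2'(x)=g^{-1}\int Q'(t)\big(\zeta(x-gt)-\zeta(x)\big)\,dt.$$
Using this formula when $d\le g$, and the definition of $e_2$ otherwise, we get from (7)
$$\operatorname{osc}_{I_+}e_2\le K\min(1,d/g)\operatorname{osc}_{I_+^g}\zeta\le K\eta.$$
The negative side is identical. Thus $\sup|e|\le K\sqrt\varepsilon$ and $\operatorname{osc}_{I_\pm}e\le K\eta$. For small $\varepsilon_0$, the truncation in $\hat C$ is inactive.

*Step 4: the error of $\hat C$.* For $z=(\xi,\theta)\in A$,
$$(\hat C-C_b)(z)=\frac{\int_\xi^\theta2\big(c-C_b(z)\big)e\,\sigma^{-2}+q_ue(\xi)+q_de(\theta)}{\int_\xi^\theta2\hat\ell\sigma^{-2}}.$$
The denominator is bounded below and Lipschitz in $z$. The numerator is bounded by $K\sqrt\varepsilon$, and its oscillation on $A$ is at most $K(d\sqrt\varepsilon+\eta)$. Since $d\sqrt\varepsilon\le K\eta$, (6) follows. ∎

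### 3.3 The strategy

Run stages $J=1,2,\dots$ in turn. Stage $J$ starts afresh with $A_1=\mathcal K$. For $j=1,\dots,J$ it does the following.

1. Run an epoch of size $2^j$ on $A_j$, with $u_j=1+J-j$. Let $\varepsilon_j,d_j,\eta_j,\hat C_j$ be the associated quantities.
2. If $\varepsilon_j>\varepsilon_0$, set $A_{j+1}=A_j$. Otherwise set
$$A_{j+1}=\Big\{z\in A_j:\hat C_j(z)\le\min_{A_j}\hat C_j+K_0\eta_j\Big\}.$$

To compare local time with real time, apply the Itô–Tanaka formula to an antiderivative of $\operatorname{sgn}(x)(1-B|x|)^+$. Its derivative vanishes at all barriers, and its second derivative is $2\delta_0-B\mathbf 1_{(-1/B,1/B)}$. This gives
$$E_bL_T\le K(1+T).\tag{8}$$
The same bound holds for the process stopped after any finite number of epochs. Epochs therefore cannot accumulate in finite time, and the strategy is well defined.

### 3.4 The regret

Now let $b\in\mathcal H_{\beta,p}(M,\kappa)$. Fix a stage $J$ and put $r_j=\max_{A_j}(C_b-C_b^*)$. Let $F_j$ be the event that $\varepsilon_j\le\varepsilon_0$ and (6) fails in epoch $j$. By Lemma 5, $P_b(F_j)\le8\cdot2^{j-J}$.

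**Claim.** There is $K_1\ge1$, independent of $J$ and $b$, with the following property. For $j\le J$, outside $F_1\cup\dots\cup F_{j-1}$, we have $z^*\in A_j$ and $r_j\le K_1\varepsilon_j^\alpha$.

We use induction on $j$. Note that $r_j\le K$, $\varepsilon_1\ge1/2$ and $\varepsilon_j\le4\varepsilon_{j+1}$. For large $K_1$, these facts settle the case $j=1$ and every step with $\varepsilon_j>\varepsilon_0$.

Suppose then that $\varepsilon_j\le\varepsilon_0$ and (6) holds. For every $z\in A_j$,
$$\hat C_j(z^*)-\hat C_j(z)\le C_b(z^*)-C_b(z)+K_0\eta_j\le K_0\eta_j.$$
So $z^*\in A_{j+1}$. Applying (6) again gives $r_{j+1}\le2K_0\eta_j$. By the definition of $\eta_j$,
$$\eta_j\le\min\big(\sqrt{d_j\varepsilon_j},\ d_j\varepsilon_j^{\beta/(2\beta+1)}\big).$$
If $p=\infty$, use $d_j\le K$. Otherwise (1) gives $d_j\le2(K_1\varepsilon_j^\alpha/\kappa)^{1/p}$, and
$$\frac\alpha{2p}+\frac12=\alpha\quad\text{if }s=p-1,\qquad\frac\alpha p+\frac\beta{2\beta+1}=\alpha\quad\text{if }s=\beta.$$
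In every case $r_{j+1}\le KK_1^{1/2}\varepsilon_j^\alpha$, with $K$ independent of $K_1$. For large $K_1$ this is at most $K_1\varepsilon_{j+1}^\alpha$, which proves the claim.

The $r_j$ are nonincreasing. Considering the first failure, we therefore always have
$$r_j\le K_1\varepsilon_j^\alpha+K_1\sum_{i<j}\varepsilon_i^\alpha\mathbf 1_{F_i}.$$
By Lemma 4, the expected loss in stage $J$, given the past, is at most
$$K\sum_{j=1}^J\varepsilon_j^\alpha\big(2^j+2^JP_b(F_j)\big)\le K\sum_{j=1}^J2^{j(1-\alpha)}(1+J-j)^\alpha\le K2^{J(1-\alpha)}.$$

A stage $J\ge2$ can start by time $T$ only if $L_T\ge2^{J-1}$. Summing over the stages that have started, and using Jensen's inequality and (8),
$$E_b\Lambda_T\le K+KE_b\sum_{J\ge2}2^{J(1-\alpha)}\mathbf 1\{L_T\ge2^{J-1}\}\le K+KE_bL_T^{1-\alpha}\le KT^{1-\alpha}.$$
With (4), this proves Theorem 1. ∎

## 4. A testing inequality for arbitrary controls

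Let $N>B$, and let $b$ be Lipschitz with $|b|\le N$. An *$N$-certificate* for $b$ is a pair $(v,\lambda)$, with $v\in C^1(\mathbb R)$ and $v'$ Lipschitz, such that $G=\mathcal A_bv+c-\lambda$ and $v$ satisfy:

- $-q_u\le v\le q_d$ and $G\ge0$ on $\mathbb R$;
- for some $(\xi^*,\theta^*)$ in the interior of $\mathcal K$, we have $v(\xi^*)=-q_u$, $v(\theta^*)=q_d$, and $G=0$ on a neighbourhood of $[\xi^*,\theta^*]$;
- $v=0$ and $G\ge1$ outside $[-N,N]$.

By (2), $\lambda=C_b^*$. Hence (4) holds for every strategy, and $C_b^*$ is the optimal long-run cost over all controls.

The certificate has *order $p$* if, for all $x$,
$$q_u+v(x)\ge k\big(|x-\xi^*|^p\wedge1\big),\qquad q_d-v(x)\ge k\big(|x-\theta^*|^p\wedge1\big).$$
By (2), this implies (1), with $\kappa$ depending only on $k,p,N$ and the known data. A drift is **regular** if it has a certificate of order $2$.

For example, $b=0$ is regular when $\sigma=1$, $c=x^2$ and $q_u=q_d=4/3$. Take $\lambda=1$ and an odd function $v$ that equals $2x-2x^3/3$ on $[0,3/2]$ and then decreases to zero with slope at least $-5/2$.

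In this section, constants depend only on $N$ and the known data.

**Lemma 6.** Let $b$ have an $N$-certificate. Let $f\ge0$ be continuous and supported in $[a,N+1]$, where $a\ge-N-1$. For every strategy,
$$\int_0^Tf(X_t)\,dt\le K\|f\|_{L^1}\big(1+\Lambda_T+\mu_T^D[a,\infty)\big)+H_T,$$
where $E_bH_T=0$ and $E_bH_T^2\le K\|f\|_{L^1}^2T$. If instead $f$ is supported in $[-N-1,a]$ with $a\le N+1$, the same holds with $\mu_T^U(-\infty,a]$.

*Proof.* Let $\omega$ be a fixed smooth function that decreases from $1$ to $0$ on $[N+1,N+2]$ and is constant on either side. Put
$$\phi(x)=\frac{\omega(x)}{\ell(x)}\int_{-\infty}^xfm.$$
Then $0\le\phi\le K\|f\|_{L^1}\mathbf 1_{[a,N+2]}$. Since $G\ge1$ wherever $\omega'\ne0$, we also have $\mathcal A_b\phi\ge f-K\|f\|_{L^1}G$. Insert $\phi$ in (3) and discard the nonnegative term $\int\phi\,d\mu_T^U$. The second statement is symmetric. ∎

For two drifts $b_0,b_1$, write $P_i,E_i,\Lambda^i$ for the corresponding objects. By Girsanov's theorem, the relative entropy of $P_0$ with respect to $P_1$ on $\mathcal F_T$ is
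$$\mathrm{KL}=\tfrac12E_0\int_0^T\Big(\frac{b_1-b_0}{\sigma}\Big)^2(X_t)\,dt.\tag{9}$$

**Lemma 7.** There are $k_0,T_0>0$ with the following property. Let $b_0,b_1$ have $N$-certificates $(v_0,\lambda_0)$ and $(v_1,\lambda_1)$ such that
$$(q_d-v_0)+(q_d-v_1)\ge\delta\quad\text{on }\mathbb R,$$
where $0<\delta\le1$. Then for every strategy and every $T\ge T_0$:

**(a)** If $E_0\Lambda_T^0\le k_0\delta T$ and $\mathrm{KL}\le1/8$, then $E_1\Lambda_T^1\ge k_0\delta T$.

**(b)** If $b_1-b_0$ is supported in $[-B,B]$ and $\|b_1-b_0\|_{L^2}^2\le k_0/T$, then $\max_iR_T(\pi,b_i)\ge k_0\delta T-K$.

*Proof.* (a) Apply Lemma 6 with a continuous $f$ satisfying $\mathbf 1_{[-N,N]}\le f\le\mathbf 1_{[-N-1,N+1]}$. The time spent outside $[-N,N]$ is at most $\Lambda_T^0$. So, for some constant $K_2$,
$$T\le K_2(1+\Lambda_T^0+D_T)+H_T,\qquad E_0H_T^2\le KT.$$
For large $T_0$, the inequalities of Markov and Chebyshev show that the event
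$$\{\Lambda_T^0\le4k_0\delta T,\ H_T\le T/4\}$$
has $P_0$-probability at least $1/2$. By Pinsker's inequality, its $P_1$-probability is at least $1/4$.

Take $T_0\ge8K_2$ and $k_0\le1/(32K_2)$. On this event, $D_T\ge T/(2K_2)\ge16k_0T$. The hypothesis on $v_0,v_1$ gives $\Lambda_T^0+\Lambda_T^1\ge\delta D_T$ pathwise. Thus $\Lambda_T^1\ge12k_0\delta T$ on the event, which proves (a).

(b) If $E_0\Lambda_T^0>k_0\delta T$, use (4). Otherwise (4) and $c\ge0$ give $E_0D_T\le KT$. By (9) and Lemma 6,
$$\mathrm{KL}\le KT\|b_1-b_0\|_{L^2}^2\le Kk_0.$$
This is at most $1/8$ after decreasing $k_0$. Now apply (a) and (4). ∎

## 5. Proof of Theorem 2

We choose the certificates first and then solve for the drifts.

### 5.1 A family of drifts

Fix a short closed interval $I\subset(1/B,B)$ centred at $1$. Choose $w:\mathbb R\to[-q_u,q_d]$, smooth except possibly at $1$, with these properties:

- $w(x)=x$ near $0$, and $xw(x)>0$ for $x\ne0$;
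- $w$ is constant on $(-\infty,-B]$ and on $[B,\infty)$;
- $w(x)=-q_u+(x+1)^2$ near $-1$, and $w(x)>-q_u$ for $x\ne-1$;
- $w\ge q_d/2$ on $I$, and $w<q_d$ outside the interior of $I$;
- if $p<\infty$, then $w(x)=q_d-|x-1|^p$ on $I$; if $p=\infty$, then $w=q_d$ near $1$.

The hypothesis on $(\beta,p)$ ensures that $\|w\|_{\beta+1}<\infty$. Put
$$\lambda=c(0)+\tfrac12\sigma^2(0),\qquad\tilde b=\frac{\lambda-c-\frac12\sigma^2w'}{w}.$$
The numerator vanishes at $0$, so $\tilde b$ is smooth there. Also, $\tilde b(x)\operatorname{sgn}x\to-\infty$ as $|x|\to\infty$.

Interpolate smoothly, far from the origin, between $\tilde b$ and $-\operatorname{sgn}x$. This gives a bounded Lipschitz drift $b$ with $b=\tilde b$ on $[-B,B]$, $b=-\operatorname{sgn}x$ for large $|x|$, and $(b-\tilde b)w\ge0$ everywhere. Thus $\mathcal A_bw+c-\lambda\ge0$, with equality on $[-B,B]$.

Let $v$ be $w$ times a smooth cutoff that falls from $1$ to $0$ over a distant unit interval on each side. On these intervals, $\mathcal A_bv$ is bounded independently of their location, while $c$ is as large as we wish. So $(v,\lambda)$ is a certificate for $b$, with $G=0$ on $[-B,B]$. It has order $p$ if $p<\infty$. For $p=2$ this construction gives a regular $C^\infty$ drift.

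Call $\psi\in C^\infty$ *admissible* if it is supported in $I$ and
$$\sup|\psi|\le q_d/4,\qquad\sup|\psi'|\le1,\qquad\max_I(v+\psi)=q_d.\tag{10}$$
Define $b_\psi=b-\mathcal A_b\psi/(v+\psi)$ on $I$, and $b_\psi=b$ elsewhere. Then $\mathcal A_{b_\psi}(v+\psi)=\mathcal A_bv$. Hence $(v+\psi,\lambda)$ is an $N$-certificate for $b_\psi$, with $N$ independent of $\psi$.

The value $b_\psi(x)$ is a uniformly Lipschitz function of $(\psi(x),\psi'(x))$. By Poincaré's inequality,
$$\|b_{\psi_1}-b_{\psi_0}\|_{L^2}\le K\|\psi_1'-\psi_0'\|_{L^2}.\tag{11}$$
Moreover, a bound on $\|\psi\|_{\beta+1}$ gives a bound on $\|b_\psi/\sigma^2\|_\beta$.

### 5.2 Part (a) for $p<\infty$

Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. For small $g>0$, put $h=\frac12g^{s/(p-1)}\le g/2$. Writing $y=x-1$, set
$$\psi(x)=\chi(y/g)\big(ph^{p-1}y-(p-1)h^p\big).$$
This equals $g^{s+1}\Theta_g(y/g)$, where $\Theta_g$ is supported in $[-2,2]$ and each of its derivatives is bounded uniformly in $g$. Therefore
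$$\|\psi\|_{s+1}\le K,\qquad\sup|\psi'|\le Kg^s,\qquad\|\psi'\|_{L^2}^2\le Kg^{2s+1}.$$

On $I$ we have
$$q_d-v-\psi=\big(1-\chi(y/g)\big)|y|^p+\chi(y/g)\big[|y|^p-h^p-ph^{p-1}(y-h)\big].$$
For $p\ge2$, the elementary inequality $(|t|^{p-2}t-h^{p-1})(t-h)\ge2^{2-p}|t-h|^p$ holds for all real $t$. By integration, the square bracket is at least $2^{2-p}|y-h|^p$. Where $\chi(y/g)<1$, we have $|y|\ge2h$, and so $|y-h|\le\frac32|y|$. Consequently,
$$q_d-v-\psi\ge k\big(|y-h|^p\wedge1\big)\quad\text{on }\mathbb R,$$
and the left side vanishes at $y=h$.

So for small $g$ the function $\psi$ is admissible, and $v+\psi$ has order $p$ with a constant independent of $g$. Both $b$ and $b_\psi$ therefore lie in $\mathcal H_{\beta,p}(M,\kappa)$, for some $M,\kappa$ independent of $g$. Their certificates satisfy the hypothesis of Lemma 7 with $\delta=kh^p$.

Choose $g=(k'/T)^{1/(2s+1)}$ with $k'$ small. By (11) and Lemma 7(b), every strategy has regret at least
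$$kTg^{sp/(p-1)}-K\ge kT^{1-\alpha}$$
at one of the two drifts, for large $T$.

### 5.3 Part (a) for $p=\infty$, and part (b)

Now all the drifts $b_\psi$ are smooth. Let $\Psi$ be the set of admissible $\psi$ for which both inequalities in (10) are strict and $v+\psi=q_d$ on some nondegenerate interval. Note that $0\in\Psi$.

Fix $\psi\in\Psi$. The set $F=\{v+\psi=q_d\}$ is a compact subset of the interior of $I$. Choose smooth $\chi_0,\chi_1\ge0$ supported in $I$, such that $\chi_0+\chi_1>0$ on $F$ and each $\chi_i$ vanishes on a nondegenerate subinterval of $F$.

For small $t>0$, the functions $\psi_i=\psi-t\chi_i$ belong to $\Psi$, and
$$(q_d-v-\psi_0)+(q_d-v-\psi_1)\ge t\,\big[(q_d-v-\psi)+\chi_0+\chi_1\big]\ge k_\psi t.$$
The last inequality holds because the bracket is continuous, positive, and constant outside a compact set. By (11), $\|b_{\psi_1}-b_{\psi_0}\|_{L^2}\le K_\psi t$. Take $t$ to be a small multiple of $T^{-1/2}$. Lemma 7(b) gives, for every strategy and all large $T$,
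$$\max_iR_T(\pi,b_{\psi_i})\ge k_\psi\sqrt T.\tag{12}$$
Taking $\psi=0$ proves (a) for $p=\infty$.

For (b), let $\overline\Psi$ be the closure of $\Psi$ in the Fréchet space of smooth functions supported in $I$. It is a complete metric space of admissible functions. Put
$$\Psi_n=\{\psi\in\overline\Psi:\ R_T(\pi,b_\psi)\le n\,r(T)\text{ for all }T\ge n\}.$$

Each $\Psi_n$ is closed. Indeed, convergence of $\psi$ implies uniform convergence of $b_\psi$, hence convergence in probability of the Girsanov densities. By Fatou's lemma the expected cost is lower semicontinuous in $\psi$, and $C_{b_\psi}^*=\lambda$ is constant.

Each $\Psi_n$ has empty interior in $\overline\Psi$. Otherwise it would contain a neighbourhood of some $\psi\in\Psi$, and hence both functions $\psi_i$ in (12) for all large $T$. This contradicts $r(T)=o(\sqrt T)$.

By Baire's theorem, some $\psi\in\overline\Psi$ lies in no $\Psi_n$. The drift $b_\psi$ proves (b). ∎

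## 6. Proof of Theorem 3

Let $(v,\lambda)$ be an $N$-certificate of order $2$ for $b$. Constants may now depend on $b$ and $v$. We change the drift only just outside $[\xi^*,\theta^*]$, where a strategy with small regret collects little information.

**The alternative drift.** Let $\omega$ be smooth and compactly supported, with $\omega=1$ on $[-N,N]$. Put
$$\phi(x)=\frac{\omega(x)}{\ell(x)}\int_0^xm.$$
Then $\phi'$ is Lipschitz, $\mathcal A_b\phi=1$ on $[-N,N]$, and $\phi(\xi^*)<0<\phi(\theta^*)$.

For small $h>0$, set $\bar v=v-h^2\phi$ and $\lambda_1=\lambda-h^2$. The function
$$G_1:=\mathcal A_b\bar v+c-\lambda_1=G+h^2(1-\mathcal A_b\phi)$$
equals $G$ on $[-N,N]$, is nonnegative everywhere, and is at least $1$ outside the support of $\omega$. By the order condition and the signs of $\phi$, for all $y$,
$$q_d-\bar v(\theta^*+y)\ge k\big((y^2+h^2)\wedge1\big),\qquad q_u+\bar v(\xi^*-y)\ge k\big((y^2+h^2)\wedge1\big).\tag{13}$$

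With $\chi$ as in Section 5.2, let $\chi_h(y)=\chi((y-3h)/h)$. For $y\in[h,5h]$ define
$$\psi(\theta^*+y)=\chi_h(y)\big[q_d-\bar v(\theta^*+y)-(y-3h)^2\big],$$
$$\psi(\xi^*-y)=-\chi_h(y)\big[q_u+\bar v(\xi^*-y)-(y-3h)^2\big],$$
and let $\psi=0$ elsewhere. Since $v'$ is Lipschitz and vanishes at $\xi^*$ and $\theta^*$, we have $|\psi^{(i)}|\le Kh^{2-i}$ for $i=0,1,2$, almost everywhere when $i=2$.

Put $v_1=\bar v+\psi$, which is bounded away from zero on the support of $\psi$. Let $b_1=b-\mathcal A_b\psi/v_1$ on that support, and $b_1=b$ elsewhere. Then $\mathcal A_{b_1}v_1+c-\lambda_1=G_1$. Near $\theta^*$,
$$q_d-v_1(\theta^*+y)=\big(1-\chi_h(y)\big)\big(q_d-\bar v(\theta^*+y)\big)+\chi_h(y)(y-3h)^2,$$
and the analogous identity holds near $\xi^*$.

By (13), $(v_1,\lambda_1)$ is therefore a certificate of order $2$ for $b_1$, with barriers $(\xi^*-3h,\theta^*+3h)$. Its constants are independent of $h$, after enlarging $N$ once. The bounds on $\psi$ show that $b_1$ is Lipschitz uniformly in $h$. So $b_1\in\mathcal H_{1,2}(M,\kappa)$ for fixed $M$ and $\kappa$. They also give
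$$\|b_1-b\|_{L^2}^2\le Kh^3.$$
The certificates $v$ and $v_1$ satisfy the hypothesis of Lemma 7 with $\delta=kh^2$.

**The information collected.** The difference $b_1-b$ vanishes on $[\xi^*-h,\theta^*+h]$. Since $v$ has order $2$,
$$\mu_T^D[\theta^*+h,\infty)+\mu_T^U(-\infty,\xi^*-h]\le Kh^{-2}\Lambda_T.$$
Suppose $R_T(\pi,b)\le r$ with $r\ge1$. By (4), $E_b\Lambda_T\le Kr$. Apply Lemma 6 on each side of the interval, and use (9) with $b_0=b$. This gives
$$\mathrm{KL}\le Kh^3\big(1+h^{-2}E_b\Lambda_T\big)\le Khr.$$

Choose $h=k_1/r$, with $k_1$ so small that the construction applies and $\mathrm{KL}\le1/8$. If $r\le kT^{1/3}$ with $k$ small enough, then $T\ge T_0$ and $E_b\Lambda_T\le Kr\le k_0\delta T$. Lemma 7(a) and (4) give
$$R_T(\pi,b_1)\ge k_2T/r^2-K$$
for some $k_2>0$ that does not depend on this choice of $k$. Finally, $T/r^2\ge k^{-3}$, so decreasing $k$ absorbs the term $K$. ∎
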